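\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Orthogonal quantum latin squares with prescribed cardinalities]{Mutually orthogonal quantum latin squares\\ with prescribed cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cardinality of a quantum latin square is its number of distinct entries, up to phase. A direct product twisted along the lines of the Fano plane is shown to give arbitrarily many mutually orthogonal quantum latin squares, none having a repeated entry. Using these in a recursive construction, we prove that, for large $n$ and $k \le n^{1/48}$, there are $k$ mutually orthogonal quantum latin squares of order $n$ with cardinalities $c_1,\dots,c_k$ if and only if $n \le c_a \le n^2$ and $c_a \neq n+1$ for every $a$.
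\end{abstract}

\maketitle
\hrule

%---------------------------------------------------
\section{Introduction}

A \emph{quantum latin square} of order $n$ is an $n \times n$ array of vectors in $\C^n$ in which every row and every column is an orthonormal basis. Two entries are regarded as the same if they are \emph{parallel}, that is, if they differ by a scalar factor. The number of distinct entries is the \emph{cardinality} of the square. For example, with $x=(e_1+e_2)/\sqrt{2}$ and $y=(e_1-e_2)/\sqrt{2}$, the square
$$\begin{array}{|c|c|c|c|}
\hline
e_1&e_2&e_3&e_4\\ \hline
e_2&e_1&e_4&e_3\\ \hline
e_3&e_4&x&y\\ \hline
e_4&e_3&y&x\\ \hline
\end{array}$$
has cardinality six. A square of cardinality $n$ is an ordinary latin square whose symbols are the vectors of one basis, and is called \emph{classical}. At the other extreme, a square has \emph{maximal cardinality} if its $n^2$ entries are all distinct. Cardinality $n+1$ never occurs, because two orthonormal bases with $n-1$ vectors in common share their last vector as well.

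Quantum latin squares $A$ and $B$ of order $n$ are \emph{orthogonal} if the $n^2$ vectors $A_{ij} \otimes B_{ij}$ form an orthonormal basis of $\C^n \otimes \C^n$. We write $k$-MOQLS$(n)$ for a set of $k$ such squares, any two of which are orthogonal. When all the squares are classical, this is a set of mutually orthogonal latin squares (MOLS). As usual, $N(n)$ is the largest size of a set of MOLS of order $n$.

Quantum latin squares were introduced by Musto and Vicary, \cite{MV}, as a source of unitary error bases. Orthogonality was developed in \cite{GRDZ,MV2}; see \cite{GRDZ} for its connection with highly entangled states. Cardinality was proposed in \cite{PWRBZ} as a measure of how far a square is from being classical. For a single square it has been studied extensively. In particular, Zhang, Wang and Ji, \cite{ZWJ}, realized every value from $n$ to $n^2$ other than $n+1$ when $n \ge 8$ is a multiple of four.

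Much less is known once orthogonality is imposed. Non-classical pairs and triples are constructed in \cite{HZZT} using pairwise balanced designs and squares with holes. Ball and Simoens showed in \cite{BS6} that there is no orthogonal pair of order six, and they investigate in \cite{BS} how large a non-classical set can be. These existence results ask only that some square be non-classical. Recently, Lv, Zhang and Cao, \cite{LZC}, found orthogonal pairs in which both squares have maximal cardinality. They obtain certain base orders, including $64$ and $128$, from full-rank factorizations of abelian groups, and further orders from a product construction. This leaves open whether such pairs exist for all large orders, and whether larger sets exist. We know of no earlier pair of prime order, and of no earlier triple of any order.

Our main result answers both questions, and determines all possible cardinalities for large orders.

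\begin{thm}
\label{main}
Let $n$ be sufficiently large, let $1 \le k \le n^{1/48}$, and let $c_1,\dots,c_k$ be integers. There exist $k$-MOQLS$(n)$ with cardinalities $c_1,\dots,c_k$ if and only if
\begin{equation}
\label{nec}
n \le c_a \le n^2 \quad \text{and} \quad c_a \neq n+1 \qquad \text{for } a=1,\dots,k.
\end{equation}
In particular, every large order $n$ admits $\lfloor n^{1/48} \rfloor$ mutually orthogonal quantum latin squares of maximal cardinality.
\end{thm}

The necessity of (\ref{nec}) was observed above. The main new step toward sufficiency is a product of seven sets of MOLS, given in Section~\ref{product}, in which any chosen squares can be given maximal cardinality. In Section~\ref{recursive}, we check that Wilson's recursive construction for MOLS, \cite{Wilson}, accepts quantum ingredients. Theorem~\ref{main} is deduced in Section~\ref{spectrum} from the explicit Theorem~\ref{explicit} and Beth's lower bound on $N(n)$. The last section contains an upper bound and some remaining questions.

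%---------------------------------------------------
\section{Quantum arrays and a twisted product}
\label{product}

Write $[n]=\{1,\dots,n\}$. An \emph{orthogonal array} OA$(\ell,n)$ is a set of $n^2$ rows in $[n]^\ell$, any two of which agree in at most one position. Any two positions then contain each ordered pair of symbols exactly once. An OA$(k+2,n)$ is equivalent to $k$ MOLS of order $n$, and $N(q)=q-1$ for prime powers $q$; see \cite{Handbook}.

It is convenient to treat quantum latin squares in the same way. A \emph{word} of length $\ell$ is a sequence of $\ell$ unit vectors in $\C^n$. Two words \emph{meet} in position $a$ if their entries in that position are not orthogonal. A \emph{quantum array} QA$(\ell,n)$ is a family of $n^2$ words of length $\ell$, any two of which meet in at most one position. Only inner products within a position matter. So the entries in each position may be moved, by a unitary map depending on the position, into any $n$-dimensional inner product space.

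The \emph{cardinality} of a position is its number of distinct entries, with parallel vectors identified. We call a position \emph{classical} if its entries all come from one orthonormal basis, and \emph{full} if its cardinality is $n^2$.

\begin{lemma}
\label{equiv}
A QA$(k+2,n)$ whose last two positions are classical yields $k$-MOQLS$(n)$. The entries of the $a$th square are the entries in position $a$.
\end{lemma}

\begin{proof}
No two words have the same pair of entries in the last two positions. Since there are $n^2$ words, these pairs identify the words with the cells of an $n \times n$ grid. For $a \in [k]$, fill each cell with the $a$th entry of its word. Two words in a common row or column already meet in one of the last two positions, so they are orthogonal in position $a$. Hence we have a quantum latin square. Finally, for distinct $a,b \in [k]$, any two words are orthogonal in position $a$ or in position $b$. So the tensor products of their entries in these positions are orthogonal.
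\end{proof}

Our product construction starts from the usual direct product of orthogonal arrays, and multiplies parts of each entry by phases which depend on the word. Letting one tensor factor control a unitary on another is a familiar device; see \cite{RV}. If the factors are ordered, and each controls only later ones, then the entries repeated in the last factor are not separated. We therefore let every factor control some others, and arrange that the resulting modifications act on mutually orthogonal subspaces. This is analogous to the switching of disjoint components by which Etzion and Vardy, \cite{EV}, built perfect codes of full rank.

Put $D=\{1,2,4\} \subset \Z_7$ and $L_j=j+D$ for $j \in \Z_7$. We need the following two properties.
\begin{itemize}
\item[(i)]
If $j \neq j'$, then $L_j \cap L_{j'} \neq \emptyset$.
\item[(ii)]
For any $j,j' \in \Z_7$, possibly equal, at least one of $j,j'$ lies outside $L_j \cup L_{j'}$.
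\end{itemize}
The first holds because the sets $L_j$ are the lines of the Fano plane. The second holds because $0 \notin D$ and $D \cap (-D)=\emptyset$. Equivalently, the sets $L_j$ define the well-known tournament on seven vertices with Sch\"utte's property for pairs, \cite{Erdos}.

\begin{thm}
\label{fano}
Suppose that $n_i \ge 3$ and there exists an OA$(\ell,n_i)$ for each $i \in \Z_7$. Let $n=n_0 n_1 \cdots n_6$ and let $Q \subseteq [\ell]$. Then there exists a QA$(\ell,n)$ whose positions in $Q$ are full and whose other positions are classical.
\end{thm}

\begin{proof}
We work in $\C^n=\C^{n_0} \otimes \dots \otimes \C^{n_6}$, with standard basis $e_s=e_{s_0} \otimes \dots \otimes e_{s_6}$ for $s \in [n_0] \times \dots \times [n_6]$. In each $\C^{n_i}$, choose orthonormal vectors $g_{i,1},g_{i,2},g_{i,4}$ whose coordinates all have modulus $n_i^{-1/2}$. Three columns of a Fourier matrix will do.

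For $j \in \Z_7$, let $P_j$ be the tensor product of the orthogonal projection onto $g_{j+d,d}$ in factor $j+d$, for each $d \in D$, with the identity in the four factors outside $L_j$. If $j \neq j'$, then (i) gives a factor $i=j+d=j'+d'$ with $d \neq d'$. In this factor, $P_j$ and $P_{j'}$ project onto orthogonal vectors. Thus $P_jP_{j'}=0$, and $P_*=I-\sum_j P_j$ is also an orthogonal projection. For every $s$, we have
$$0<\|P_j e_s\|^2=\prod_{i \in L_j} \frac{1}{n_i} \le \frac{1}{27}.$$
It follows that $\|P_*e_s\|^2 \ge 20/27$, and so $P_* e_s \neq 0$.

Let $R_i$ be the set of rows of the given OA$(\ell,n_i)$, and choose any injection $\omega_i$ from $R_i$ to the unit circle. Our $n^2$ words are indexed by $r=(r_0,\dots,r_6) \in R_0 \times \dots \times R_6$. For each such $r$, the operator
$$U_r=P_*+\sum_{j \in \Z_7} \omega_j(r_j) P_j$$
is unitary. Write $r_i(a)$ for the symbol of $r_i$ in position $a$, and put $r(a)=(r_0(a),\dots,r_6(a))$. The word indexed by $r$ has in position $a$ the entry
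$$\psi_r(a)=\begin{cases}
U_r\, e_{r(a)} & \text{if } a \in Q,\\
e_{r(a)} & \text{if } a \notin Q.
\end{cases}$$

Consider $r \neq r'$, and let $\Delta=\{j \in \Z_7: r_j \neq r'_j\}$, a nonempty set. We claim that, if the words indexed by $r$ and $r'$ meet in position $a$, then
\begin{equation}
\label{witness}
\text{there exists } j \in \Delta \text{ such that } r_i(a)=r'_i(a) \text{ for all } i \notin L_j.
\end{equation}
If $r(a)=r'(a)$, any $j \in \Delta$ will do. Otherwise, we must have $a \in Q$. Since the projections are mutually orthogonal,
$$U_r^* U_{r'}=I+\sum_{j \in \Delta} \left( \overline{\omega_j(r_j)}\, \omega_j(r'_j)-1 \right) P_j.$$
Therefore $\langle e_{r(a)},P_j e_{r'(a)} \rangle \neq 0$ for some $j \in \Delta$. As $P_j$ is the identity in each factor outside $L_j$, this proves (\ref{witness}).

Suppose now that the two words meet in distinct positions $a$ and $b$. Let $j,j' \in \Delta$ be given by (\ref{witness}) for these positions. By (ii), some $i \in \{j,j'\}$ lies outside $L_j \cup L_{j'}$. Then $r_i$ and $r'_i$ are distinct rows of an orthogonal array which agree in both $a$ and $b$, a contradiction. So our words form a QA$(\ell,n)$.

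The positions outside $Q$ are classical by definition. To see that a position $a \in Q$ is full, suppose $U_r e_s=\zeta\, U_{r'} e_{s'}$, where $s=r(a)$, $s'=r'(a)$ and $|\zeta|=1$. Applying $P_j$ gives
\begin{equation}
\label{compare}
\omega_j(r_j) P_j e_s=\zeta\, \omega_j(r'_j) P_j e_{s'}.
\end{equation}
Both sides are nonzero product vectors. Since $j \notin L_j$, their factors in $\C^{n_j}$ are $e_{s_j}$ and $e_{s'_j}$, and so $s_j=s'_j$. This holds for every $j$, whence $s=s'$. Applying $P_*$ now gives $P_*e_s=\zeta P_* e_s$, so that $\zeta=1$. By (\ref{compare}), we have $\omega_j(r_j)=\omega_j(r'_j)$ for all $j$. Therefore $r=r'$.
\end{proof}

\begin{ex}
The projections used in the proof are displayed below. An entry $d$ in column $i$ stands for the projection onto $g_{i,d}$, and a dot stands for the identity.
$$\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
P_0&\cdot&1&2&\cdot&4&\cdot&\cdot\\
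P_1&\cdot&\cdot&1&2&\cdot&4&\cdot\\
P_2&\cdot&\cdot&\cdot&1&2&\cdot&4\\
P_3&4&\cdot&\cdot&\cdot&1&2&\cdot\\
P_4&\cdot&4&\cdot&\cdot&\cdot&1&2\\
P_5&2&\cdot&4&\cdot&\cdot&\cdot&1\\
P_6&1&2&\cdot&4&\cdot&\cdot&\cdot
\end{array}$$
Any two rows carry different numbers in some column, which makes the projections orthogonal. The diagonal is empty, and no two numbered cells are placed symmetrically about it. This is property (ii).
\end{ex}

Taking all seven factors equal already gives arbitrarily large sets.

\begin{cor}
\label{prime-power}
For every prime power $q \ge 3$, there exist $(q-1)$-MOQLS$(q^7)$, each of maximal cardinality.
\end{cor}

%---------------------------------------------------
\section{A recursive construction using orthogonal arrays}
\label{recursive}

The orders reached by Theorem~\ref{fano} have at least seven prime factors. To remove this restriction, we adapt the simplest case of Wilson's construction, \cite{Wilson}, which produces order $mt+u$ from the orders $t$, $m$, $m+1$ and $u$. We describe it in some detail, since the freedom in placing the ingredients is needed later.

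Suppose $1 \le u \le t$. Decompose the standard basis of $\C^{mt+u}$ so that
$$\C^{mt+u}=W_1 \oplus \dots \oplus W_t \oplus F,$$
where each $W_x$ is spanned by $m$ standard basis vectors and $F$ is spanned by the remaining ones, say $f_1,\dots,f_u$. Fix an OA$(\ell+1,t)$. A row $\beta=(\beta_1,\dots,\beta_\ell,z)$ of this array is \emph{long} if $z \le u$ and \emph{short} otherwise. We take the following \emph{ingredients}.
\begin{itemize}
\item
For each short row $\beta$, a QA$(\ell,m)$ whose entries in position $a$ lie in $W_{\beta_a}$.
\item
For each long row $\beta$ with last symbol $z$, a QA$(\ell,m+1)$ whose entries in position $a$ lie in $W_{\beta_a} \oplus \C f_z$, and which has $(f_z,\dots,f_z)$ as a word. This word is then discarded.
\item
One QA$(\ell,u)$ whose entries lie in $F$.
\end{itemize}
Any quantum arrays of the right orders can be placed in this way, by a suitable unitary map in each position. Different rows may receive different arrays.

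\begin{thm}
\label{wilson}
The remaining words of all the ingredients together form a QA$(\ell,mt+u)$.
\end{thm}

\begin{proof}
There are $tu$ long rows and $t(t-u)$ short rows. So the number of words is
$$t(t-u)m^2+tu\left((m+1)^2-1\right)+u^2=(mt+u)^2.$$
A remaining word of a long row meets the discarded word in at most one position. Hence it has a nonzero component in $F$ in at most one position. A word of a short row has no such component at all.

Two words of the same ingredient meet at most once by assumption. Consider words belonging to distinct rows $\beta$ and $\gamma$. If the last symbols of these rows differ, then the words can meet in position $a$ only if $\beta_a=\gamma_a$, and this happens for at most one $a$. If the last symbols are equal, then $\beta_a \neq \gamma_a$ for all $a \in [\ell]$. In this case, the words can meet only where both have a nonzero component in $F$, and so they meet at most once. For the same reason, a word belonging to a row meets a word of the QA$(\ell,u)$ at most once.
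\end{proof}

The next lemma lets us move an ingredient away from the entries already placed.

\begin{lemma}
\label{generic}
Let $W$ be a subspace of $\C^n$ of dimension at least two. Let $X$ and $Y$ be finite sets of unit vectors, with no member of $X$ orthogonal to $W$. Then there is a unitary $U$, equal to the identity on $W^\perp$, such that no vector in $UX$ is parallel to a vector in $Y$.
\end{lemma}

\begin{proof}
Choose the restriction of $U$ to $W$ at random according to Haar measure. For $x \in X$ and $y \in Y$, let $x_W \neq 0$ and $y_W$ be their projections onto $W$. If $Ux$ is parallel to $y$, then $Ux_W \in \C y_W$. But $Ux_W$ is uniformly distributed on a sphere in $W$, and $\C y_W$ is a proper subspace of $W$. So each of these finitely many events has probability zero.
\end{proof}

%---------------------------------------------------
\section{The spectrum of cardinalities}
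\label{spectrum}

Let us call an integer $k$-\emph{suitable} if it is a product of seven integers $n_i \ge 3$, each satisfying $N(n_i) \ge k$. Theorem~\ref{fano} applies to these orders with $\ell=k+2$. Rotating subsquares is a standard way to adjust the cardinality of a single square, as in \cite{ZWJ} and our opening example. Theorems~\ref{fano} and \ref{wilson} allow us to make such adjustments in all $k$ squares independently.

\begin{thm}
\label{explicit}
Suppose that $m$, $m+1$ and $u$ are $k$-suitable, that $N(t) \ge k+1$, and that $t \ge \max\{2m,4u\}$. Put $n=mt+u$. Then, for any integers $c_1,\dots,c_k$ satisfying {\rm (\ref{nec})}, there exist $k$-MOQLS$(n)$ with cardinalities $c_1,\dots,c_k$.
\end{thm}

\begin{proof}
We use Theorem~\ref{wilson} with $\ell=k+2$, and put $c_{k+1}=c_{k+2}=n$. Call a row of the OA$(k+3,t)$ \emph{free} if its last symbol $z$ satisfies $u<z<t$. The free rows are short, and there are $S=t(t-u-1)$ of them. The ingredients of all other rows, together with the ingredient of order $u$, make up the \emph{base}. With $M=m^2$, the base has $n^2-SM$ words. Since $m \ge 3^7$ and $u \le t/4$, we have $S \ge 0.7t^2$. It follows that
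\begin{equation}
\label{room}
S \ge 2M \quad \text{and} \quad 2SM \ge 1.4\,m^2t^2 \ge (m+\tfrac14)^2t^2 \ge n^2.
\end{equation}

First, we observe that every integer $h$ with $2 \le h \le SM$ is a sum of at most $S$ terms from $\{2,3,M-1,M\}$. If $h>(M-2)M$, put $i=\lceil h/M \rceil$ and $j=iM-h$. Then $0 \le j \le M-1 \le i \le S$, and $h=j(M-1)+(i-j)M$. Otherwise, write $h=iM+\rho$ with $0 \le i \le M-3$ and $2 \le \rho \le M+1$. Here $\rho$ is a sum of $\lfloor \rho/2 \rfloor$ twos and threes, and $i+\lfloor \rho/2 \rfloor \le 2M \le S$.

Consequently, for each $a \in [k+2]$ we may write
\begin{equation}
\label{split}
c_a=b_a+\sum_{\beta \text{ free}} h_a(\beta),
\end{equation}
where
$$b_a \in \{n,\,n^2-SM\} \quad \text{and} \quad h_a(\beta) \in \{0,2,3,M-1,M\}.$$
Indeed, if $c_a \le n+SM$, we take $b_a=n$ and use $c_a \neq n+1$. If $c_a>n+SM$, we take $b_a=n^2-SM$, and then $2 \le c_a-b_a \le SM$ by (\ref{room}).

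Next, we select the ingredients using Theorem~\ref{fano}. Every ingredient of the base is taken to be classical in position $a$ if $b_a=n$, and full in position $a$ otherwise. The ingredient of a free row $\beta$ is taken to be classical in position $a$ if $h_a(\beta) \le 3$, and full otherwise. In particular, all ingredients are classical in the last two positions. It remains to place them, and this can be done separately in each position. Fix $a \in [k+2]$.

We place the base first. If $b_a=n$, we send all of its entries to standard basis vectors. The $t$ rows with last symbol $t$ are short, belong to the base, and contain every symbol of $[t]$ in position $a$. So every standard basis vector of each $W_x$ occurs. Those of $F$ occur in the ingredient of order $u$, and the base has exactly $n$ distinct entries.

If instead $b_a=n^2-SM$, we place the ingredient of order $u$ arbitrarily, and then add the other ingredients of the base one at a time. When the row $\beta$ is reached, we place its ingredient in any permitted way. None of its remaining entries is orthogonal to $W_{\beta_a}$. This is clear for a short row, and for a long row it holds because no remaining entry is parallel to the discarded entry $f_z$. Lemma~\ref{generic}, with $W=W_{\beta_a}$, now makes these entries distinct from all earlier ones, while fixing $F$ pointwise. So in this case too the base has exactly $b_a$ distinct entries.

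We now add the free rows one at a time, arranging that $\beta$ contributes exactly $h=h_a(\beta)$ new entries. The base includes a short row having the symbol $\beta_a$ in position $a$. By Lemma~\ref{equiv} (or directly, if $a>k$), the entries of its ingredient include an orthonormal basis $w_1,\dots,w_m$ of $W_{\beta_a}$. In each use of Lemma~\ref{generic} below, $Y$ is the set of all entries placed before $\beta$.
\begin{itemize}
\item
If $h=0$, the ingredient is classical, and we send its basis to $w_1,\dots,w_m$.
\item
If $h \in \{2,3\}$, we do the same, and then apply Lemma~\ref{generic} with $X=\{w_1,\dots,w_h\}$ and $W$ the span of $X$. This gives $h$ new entries and fixes $w_{h+1},\dots,w_m$.
\item
If $h=M-1$, the ingredient is full. We place it in $W_{\beta_a}$ so that one entry is $w_1$. We then apply Lemma~\ref{generic} to the other $M-1$ entries, none of which is parallel to $w_1$, with $W$ the span of $w_2,\dots,w_m$.
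\item
If $h=M$, the ingredient is full, and we apply Lemma~\ref{generic} to all its entries with $W=W_{\beta_a}$.
\end{itemize}
By Theorem~\ref{wilson} and (\ref{split}), the result is a QA$(k+2,n)$ in which each position $a$ has cardinality $c_a$. Only standard basis vectors have been used in the last two positions, so Lemma~\ref{equiv} completes the proof.
\end{proof}

\begin{ex}
\label{pairs}
Let $k=2$. Recall from \cite{Handbook} that $N(v) \ge 2$ for $v=3,4$ and all $v \ge 7$, and that $N(v) \ge 3$ for all $v \ge 11$. The integers
$$m=483327=3^6 \cdot 663 \quad \text{and} \quad m+1=4^6 \cdot 118$$
are both $2$-suitable. Given $n$, choose $u=4^6z$ with $7 \le z \le m+6$ and $u \equiv n \pmod{m}$. Then $u$ is $2$-suitable and $u<2 \cdot 10^9$. If $n \ge 4 \cdot 10^{15}$, then $t=(n-u)/m$ exceeds $8 \cdot 10^9$, and Theorem~\ref{explicit} applies. So orthogonal pairs with any cardinalities allowed by (\ref{nec}) exist for all $n \ge 4 \cdot 10^{15}$.
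\end{ex}

To let $k$ grow with $n$, we quote the following bound.

\begin{lemma}[Beth, \cite{Beth}]
\label{beth}
For all sufficiently large $v$, we have $N(v) \ge v^{1/14.8}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Only sufficiency remains. Since squares can be deleted from a set of MOQLS, we may assume that $k=\lfloor n^{1/48} \rfloor$. Put $T=\lceil (k+1)^{14.8} \rceil$. For large $n$, Lemma~\ref{beth} shows that $N(v) \ge k+1$ for every $v \ge T$.

Let $q_1$ be the least power of $2$ exceeding $k$, and $q_2$ the least power of $3$ exceeding $k$. Put $A=q_1^6$ and $B=q_2^6$. Then $A$ and $B$ are coprime, both are $O(k^6)$, and $B<3^6A$. Moreover, $Av$ and $Bv$ are $k$-suitable for every $v \ge T$.

Choose $x$ with $3^6T \le x<3^6T+B$ and $Ax \equiv -1 \pmod{B}$, and let $m=Ax$. Then $m+1=By$, where $y>Ax/B>T$. So $m$ and $m+1$ are both $k$-suitable, and $m=O(k^{20.8})$.

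Since $B$ divides $m+1$, it is coprime to $m$. Choose $z$ with $T \le z<T+m$ and $Bz \equiv n \pmod{m}$, and let $u=Bz$. Then $u$ is $k$-suitable, and $u=O(k^{26.8})$.

Finally, put $t=(n-u)/m$. Since $n \ge k^{48}$, this integer is at least a positive constant multiple of $k^{27.2}$. For large $n$, we therefore have $t \ge \max\{2m,4u,T\}$, and in particular $N(t) \ge k+1$. The result now follows from Theorem~\ref{explicit}.
\end{proof}

%---------------------------------------------------
\section{Discussion}

For $n \ge 2$, let $N^*(n)$ be the largest number of MOQLS$(n)$ which all have maximal cardinality. We have shown that $N^*(n) \ge \lfloor n^{1/48} \rfloor$ for all large $n$, and Corollary~\ref{prime-power} gives $N^*(n) \ge n^{1/7}-1$ infinitely often. In the other direction,
$$N^*(n) \le (n-1)/2.$$
To see this, consider the entry in cell $(1,1)$ of a square of maximal cardinality. It is parallel to no entry in the second row, so it fails to be orthogonal to at least two of them. Neither of these lies in the first column, and orthogonality prevents any cell from arising in this way for two different squares. It would be interesting to know whether $N^*(n)$ can be linear in $n$.

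We have not tried to optimize the exponent $1/48$. If $N(v) \ge v^{1/\theta}$ for large $v$, where $\theta \ge 6$, then our argument gives any exponent below $1/(2\theta+18)$. Part of the loss comes from the need for seven factors in Theorem~\ref{fano}. A twisted product with fewer factors would improve the exponent, and might also bring the threshold in Example~\ref{pairs} closer to the range of direct constructions.

Finally, orthogonal arrays of higher strength lead to quantum latin cubes and hypercubes, and the same questions about cardinality can be asked for them. The recursive construction of Section~\ref{recursive} is specific to strength two, so a different method would be needed to reach all large orders.

%%%%%%%%%%

\end{document}
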